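# Sharp limits on the acceleration of enzymatic reactions by inactive binding sites

Claude

*Autonomous unpublished manuscript*

## Abstract

An inactive binding site can speed up a nearby catalytic site by storing fuel molecules or by blocking their escape. Katznelson and Rahav optimized a model with one such site over a finite range of rates, and found that storage gains up to 15%. We solve the optimization for any number $N$ of inactive sites with arbitrary kinetics. When the region adjoining the catalytic site holds one molecule, we obtain the optimal current in closed form in both regimes. Storage multiplies the current by at most $2(N+1)/(N+2)$, and this factor cannot be lowered. The limiting gain is thus 33% for one site, 50% for two, and 100% for many. The same sharp factor holds for all rates when the adjoining region has unlimited capacity. It is approached by independent sites with no allostery and no energy supply. We also bound the acceleration for every finite capacity, and prove that the factor two is the limit for molecules diffusing independently in any spatial geometry.

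## I. Introduction

Living systems often control the rate of a process by controlling how molecules reach their targets. A classic case is the search of a protein for a site on DNA, which benefits from binding to sequences other than the target [1]. A more recent one is the helicase RecBCD. Zananiri *et al.* concluded that its fast unwinding relies on sites that bind ATP without hydrolyzing it [2].

The supply of substrate to a single enzyme is a many-particle problem, since a bound molecule excludes the others. Deviations from Michaelis–Menten kinetics have been calculated for well-mixed compartments [3,4]. For diffusing substrates they have been studied with approximate theories and simulations [5–7]. These works concern the catalytic site on its own.

The effect of a neighboring inactive, or auxiliary, site was isolated by Katznelson and Rahav [8], whose model and method of comparison we adopt. They derived the current for one auxiliary site, identified a storage regime and a blocking regime, and showed that the optimal auxiliary rates are extremal in their basic model. With rates confined to $[1,100]$, numerical optimization gave a storage gain of up to 15%. They expected several sites to do better. How much better, and whether any limit exists, was left open.

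Here we determine the limit. Let $J$ and $J_0$ be the reaction currents with and without $N$ auxiliary sites. Our main result is

$$
\sup \frac{J}{J_0}=\Gamma_N\equiv\frac{2(N+1)}{N+2}. \tag{1}
$$

The supremum runs over all rates and all auxiliary kinetics. Equation (1) holds in the storage regime of the basic model of Ref. [8]. It also holds, with no restriction on the rates, when molecules do not block each other in the region next to the catalytic site.

The number $\Gamma_N$ is the ratio of the throughputs of two elementary queues, with $N$ waiting places and with none, at equal arrival and service rates [9]. The work lies in showing that rebinding, finite rates and feedback never give more. For this we use the Markov reward method of queueing theory, including comparison with a product distribution [10]. We also use monotone couplings and low-priority particles, which are standard for interacting particle systems [11].

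Sections II and III set out the assumptions and the model. In Sec. IV we derive an identity that separates the two regimes, and in Sec. V we solve the optimization. Section VI describes a passive mechanism that saturates the bound. Section VII treats larger and spatially extended regions, and Sec. VIII concludes. The longer proofs are given in the appendices.

## II. Underlying assumptions

We keep the rules of fair comparison introduced in Ref. [8]. Auxiliary sites exchange molecules only with a bridging region, which connects the reservoir to the catalytic site. Adding them leaves the rates of all existing transitions unchanged.

Otherwise the auxiliary system is arbitrary. It has finitely many internal states, each holding between $0$ and $N$ molecules. Its rates of capture, release and internal change may depend on the entire state of the system, and may violate detailed balance. Our upper bounds therefore cover cooperative sites, allostery, memory and driven feedback.

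## III. A model with several auxiliary sites

The catalytic site holds $n_c\in\{0,1\}$ molecules, the bridging region holds $n\le m$, and the auxiliary system holds $j\le N$. The transitions shared with the reference model are listed below. All five rate constants are positive.

| Process | Rate | Condition | Constant in Ref. [8] |
|---|---|---|---|
| Entry from the reservoir | $a$ | $n<m$ | $k_+\rho_0$ |
| Exit to the reservoir | $kn$ | none | $k_-$ |
| Binding to the catalytic site | $rn$ | $n_c=0$ | $r_+$ |
| Unbinding | $s$ | $n_c=1,\ n<m$ | $r_-$ |
| Reaction | $c$ | $n_c=1$ | $k_r$ |

The basic model of Ref. [8] has $m=N=1$. In examples we use identical sites, with total capture rate $h_+n(N-j)$ and total release rate $h_-j$ for $n<m$. The constants $h_\pm$ change to $\tilde h_\pm$ when $n_c=1$.

We write $\Pi$ and $\langle\cdot\rangle$ for steady-state probabilities and averages, so that $J=c\langle n_c\rangle$. The auxiliary system takes up no molecules on average. Balancing the content of the catalytic site, and of the whole system, gives

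$$
r\langle n(1-n_c)\rangle=J+s\,\Pi(n<m,n_c=1), \tag{2}
$$

$$
a\,\Pi(n<m)=J+k\langle n\rangle. \tag{3}
$$

We will use the combinations

$$
\sigma=\frac sr,\qquad \tau=\frac{s+c}{r},\qquad p=\frac{r}{k+r},\qquad \lambda=\frac{a}{c+k\tau},
$$

and the sums $S_i(x)=1+x+\dots+x^i$. For $x>0$,

$$
\frac{(1+x)S_N(x)}{1+xS_N(x)}=2-\frac{1+x^{N+1}}{S_{N+1}(x)}\le\Gamma_N. \tag{4}
$$

The inequality follows by summing $x^i+x^{N+1-i}\le1+x^{N+1}$ over $0\le i\le N+1$.

## IV. Identifying the regimes of acceleration

In this section and the next we take $m=1$. Define $B=\Pi(n=1\,|\,n_c=1)$. Equation (2) gives $\langle n\rangle=(J/c)[\tau+(1-\sigma)B]$, and Eq. (3) reads $a=J+(a+k)\langle n\rangle$. Hence

$$
\frac cJ=C+\Big(1+\frac ka\Big)(1-\sigma)B,\qquad C=\frac1\lambda+\tau. \tag{5}
$$

However complex the auxiliary system is, it affects the current only through $B$. In the reference model, the balance of the state $n=n_c=1$ gives $B_0=a/(a+k+c)$.

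For $r>s$, the reaction is accelerated exactly when $B<B_0$. This is the storage regime. For $r<s$, it is accelerated exactly when $B>B_0$, which is the blocking regime. At $r=s$ no auxiliary system has any effect. The boundary found for one site in Ref. [8] is therefore general.

## V. Maximizing the acceleration

### A. Optimal kinetics of the auxiliary system

We first fix $a,k,r,s,c$ and find the range of $B$ for $N\ge1$. Let $A_j,E_j,F_j,G_j$ be the probabilities of having $j$ stored molecules and $(n_c,n)=(0,0),(0,1),(1,0),(1,1)$, respectively. They vanish for $j$ outside $0,\dots,N$.

Auxiliary transitions conserve both $j+n$ and $j+n+n_c$. Balancing the flux between neighboring values of each quantity gives

$$
aA_j+(a+s)F_j=(k+r)E_j+kG_j, \tag{6}
$$

$$
aA_j+aF_{j-1}=kE_j+cF_j+(k+c)G_{j-1}. \tag{7}
$$

These equations contain no auxiliary rates. At $j=N+1$, Eq. (7) gives $aF_N=(k+c)G_N$.

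*Storage.* Put $\tilde G_j=(k+c)G_j/a$ and $R_j=F_j-\tilde G_j$, so that $R_N=0$. Eliminating $E_j$ yields

$$
R_{j-1}=wR_j+w'\tilde G_j-pA_j,
$$

where

$$
w=1-p+\frac p\lambda,\qquad w'=\frac{(1-p)c}{k+c}+\frac p\lambda .
$$

Solving this recursion and summing, we find

$$
\sum_jF_j=\sum_j\tilde G_j+\sum_{j=1}^NS_{j-1}(w)\,(w'\tilde G_j-pA_j).
$$

Since $A_j\ge0$ and $S_{j-1}(w)$ increases with $j$,

$$
B\ge B_{\min}=\frac{a}{a+(k+c)M},\qquad M=1+w'S_{N-1}(w). \tag{8}
$$

Equality corresponds to $A_j=0$ for $j>0$ and $G_j=0$ for $j<N$.

*Blocking.* Put $\ell=1+c/k$. Eliminating $A_j$ instead gives

$$
kG_j=\ell\,kG_{j-1}+(a+s+c)F_j-aF_{j-1}-rE_j .
$$

Therefore

$$
k\sum_{j<N}G_j=\sum_{j<N}\Big\{\big[(s+c)S_{N-1-j}(\ell)+a\ell^{N-1-j}\big]F_j-rS_{N-1-j}(\ell)E_j\Big\}.
$$

The largest coefficient of an $F_j$ is the one at $j=0$, and $kG_N\le aF_N$. Thus

$$
B\le B_{\max}=\frac{K}{1+K},\qquad K=\frac{(s+c)S_{N-1}(\ell)+a\ell^{N-1}}{k}. \tag{9}
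$$

Equality corresponds to $F_j=0$ for $j>0$ and $E_j=0$ for $j<N$.

Identical sites approach both bounds, with the pattern of fast and slow rates found in Ref. [8]. For storage take $h_-=\tilde h_+=H\to\infty$, and for blocking take $h_+=\tilde h_-=H\to\infty$, keeping the other rates fixed. Each state whose probability must vanish is then left at a rate of at least $H$ and entered only at bounded rates. Its probability is $O(1/H)$. Meanwhile $\sum_j(F_j+G_j)=J/c$ stays bounded away from zero, by Eq. (5).

The supremum of $J$ over all auxiliary systems is therefore given by Eq. (5), with $B=B_{\min}$ for $r>s$ and $B=B_{\max}$ for $r<s$.

### B. Optimization over the remaining rates

Let $r\ge s$, and set $b=(1+k/a)(1-\sigma)B_0$, which lies in $[0,1)$. Equation (8) implies $B\ge B_0/M$, so

$$
\frac J{J_0}\le\frac{C+b}{C+b/M}\le\frac{C+1}{C+1/M}.
$$

To bound $M$, note that $(1-p)c/(k+c)\le pc/r\le p\tau$, and hence $w'\le pC$. Also $w\le\bar w\equiv1-p+pC$, and $\bar w$ lies between $1$ and $C$. It follows that

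$$
pS_{N-1}(\bar w)=\frac{\bar w^N-1}{C-1}\le S_{N-1}(C),
$$

with the case $C=1$ following by continuity. Thus $M\le S_N(C)$, and Eq. (4) gives

$$
J/J_0\le\Gamma_N\qquad(m=1,\ r\ge s). \tag{10}
$$

Section VI shows that this is sharp.

For $r<s$, write Eq. (5) as

$$
\frac cJ=\frac ca+\Big(1+\frac ka\Big)\Big[\frac cr+\sigma-(\sigma-1)B\Big].
$$

Since $B$ and $B_0$ lie in $[0,1]$, we have $J/J_0<\sigma$. Now take $B\to B_{\max}$ and let $r,s\to\infty$ at fixed $\sigma$, so that $B_{\max}\to1$. Then let $k\to\infty$, so that $B_0\to0$. The ratio tends to $\sigma$. At fixed $s/r$, and for every $N\ge1$,

$$
\sup J/J_0=s/r\qquad(m=1,\ r<s). \tag{11}
$$

### C. An example

Take $a=c=10$, $r=100$, $s=1$ and $k=20$, close to the storage optimum of Ref. [8]. Equation (5) becomes $c/J=1.33+2.97B$, with $B_0=1/4$. Equation (8) then gives the following optimal ratios.

| $N$ | 1 | 2 | 4 | $\infty$ |
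|---|---|---|---|---|
| Optimal $J/J_0$ at these rates | 1.19 | 1.30 | 1.41 | 1.56 |
| Limit $\Gamma_N$ over all storage rates | 4/3 | 3/2 | 5/3 | 2 |

The gain of 15% can also be exceeded with every rate constant in $[1,100]$. Take two sites with $h_-=\tilde h_+=100$ and $h_+=\tilde h_-=1$. The steady state solves Eqs. (6) and (7) together with

$$
(10+100j)A_j=20E_j+10F_j+(3-j)E_{j-1},
$$

$$
(230-100j)G_j=10F_j+(j+1)F_{j+1}.
$$

Up to normalization, $(F_0,F_1,F_2)\simeq(1.727,1.398,1)$ and $(G_0,G_1,G_2)\simeq(0.081,0.123,0.333)$. Hence $B\simeq0.115$, and the gain is 24%.

## VI. A passive mechanism that saturates the bound

The sites of Sec. V A change their rates with $n_c$. They also have a nonzero cycle affinity $\ln(h_+\tilde h_-/\tilde h_+h_-)$, which requires a supply of free energy. Neither feature is needed to approach $\Gamma_N$.

For any $m$, including $m=\infty$, choose

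$$
a=c=s=1,\qquad k=h_-=\tilde h_-=H,\qquad r=h_+=\tilde h_+=H^3,
$$

and let $H\to\infty$. Equation (3), Eq. (2), and the balance of capture and release give, in turn,

$$
\langle n\rangle\le H^{-1},\qquad \langle n(1-n_c)\rangle\le2H^{-3},\qquad \langle n(N-j)\rangle\le NH^{-2}. \tag{12}
$$

A state with $n=n_c=0$ and $j\ge1$ feeds a state with $n=1$, $n_c=0$ at a rate of at least $H$. The latter has probability $O(H^{-3})$ and escape rate $O(H^3)$, so the former has probability $O(1/H)$. Only $N+2$ states survive in the limit. They are the empty state and the states with $n=0$, $n_c=1$ and $0\le j\le N$.

Now balance the flux between total molecule numbers $t-1$ and $t$, for $1\le t\le N+1$. An exit from level $t$ requires $n_c=0$ or $j<N$, so by Eq. (12) its flux is $O(1/H)$. Entry and reaction remain, and their rates are equal. The surviving states therefore become equally likely, and $J\to(N+1)/(N+2)$.

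The same argument with $N=0$ gives $J_0\to1/2$. Thus

$$
J/J_0\to\Gamma_N\qquad\text{for every }m. \tag{13}
$$

The mechanism relies only on competition between rates. A stored molecule is released often. If the catalytic site is full, it is recaptured before it can leave. If the catalytic site is empty, it soon binds there. The auxiliary sites act as a waiting room without sensing the catalytic site.

## VII. The role of the bridging region

A bridging region that holds one molecule is a strong simplification. We now relax it in three ways.

### A. Finite capacity

For any finite $m$, any $N$ and all rates, we prove in Appendix A that

$$
\frac J{J_0}<1+\max\Big\{1,\frac{s}{mr}\Big\}. \tag{14}
$$

The current cannot be doubled when $s\le mr$, a range that includes the whole storage regime. By Eq. (13), the constant two is sharp for every $m$ as $N\to\infty$.

A larger acceleration requires $s>mr$. This agrees with the weakening of the blocking mechanism with increasing $m$ that was observed in Ref. [8].

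### B. Spatially extended regions

Replace the bridging region by a finite connected network of cells of unlimited capacity. Molecules enter cell $i$ at rate $a_i$. Each molecule there exits at rate $k_i$, hops to cell $l$ at rate $d_{il}$, and binds to the empty catalytic site at rate $r_i$. A bound molecule is released into cell $i$ at rate $s_i$. At least one cell is open to the reservoir, and at least one to the catalytic site.

We assume that these steps obey detailed balance. That is, there are positive numbers $\nu_i^{\rm eq}$ and $\lambda^{\rm eq}$ with

$$
a_i=k_i\nu_i^{\rm eq},\qquad \nu_i^{\rm eq}d_{il}=\nu_l^{\rm eq}d_{li},\qquad r_i\nu_i^{\rm eq}=s_i\lambda^{\rm eq}. \tag{15}
$$

This covers lattice diffusion in any potential around a protein of any shape. Auxiliary sites may be placed anywhere and have arbitrary kinetics, provided each molecule is released into the cell from which it was captured.

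Let $\theta_i$ be the probability that a lone molecule in cell $i$ eventually reacts, and define $\lambda$ by $c\lambda=\sum_ia_i\theta_i$. For one cell this agrees with Sec. III. Appendix B proves

$$
J\le c\lambda,\qquad J_0\ge\frac{c\lambda}{1+\lambda}. \tag{16}
$$

The second inequality says that the reference current never falls below the Michaelis–Menten hyperbola with the diffusion-corrected initial slope.

Let $\omega=J_0/c$ be the saturation of the reference enzyme. Equation (16) and $J<c$ give

$$
\frac J{J_0}\le\frac1{\max(\omega,1-\omega)},\qquad \frac J{J_0}<2. \tag{17}
$$

A gain close to the limit is therefore possible only near half saturation, whatever the number and arrangement of the sites.

### C. A fixed number of sites without blocking

For a well-mixed region of unlimited capacity, the bound can be made sharp for each $N$. We prove in Appendix C that

$$
J/J_0\le\Gamma_N\qquad(m=\infty,\ \text{all rates}). \tag{18}
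$$

Equations (10), (13) and (18) together establish Eq. (1).

## VIII. Conclusions

We have found how much inactive sites can accelerate a reaction by storing fuel. With $N$ sites the limiting factor is $2(N+1)/(N+2)$, both for a bridging region that holds one molecule and for one of unlimited capacity. In the first case the optimal current is known for every choice of the other rates, in the blocking regime as well.

The limit is the same for passive sites and for driven, allosteric ones. Evidence of allosteric coupling is therefore not a prerequisite for storage to matter in a motor such as RecBCD, although approaching the limit requires well separated time scales. Conversely, if removing inactive sites lowers the turnover by more than half, storage as modeled here cannot be the whole explanation.

Some questions remain. For $2\le m<\infty$ and fixed $N$, we have shown only that the supremum in the storage regime lies between $\Gamma_N$ and $2$. The same is true of the supremum over spatial networks. Sites that carry a bound molecule toward the catalytic site provide a new transport path, and lie outside our assumptions.

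## Appendix A: The bound for finite capacity

*Upper bounds on $J$.* Put $P=J/c$, $\epsilon=c/(mr)$ and $F=\Pi(n<m,n_c=1)>0$. Equation (2) gives $mr(1-P)>cP$. Equations (2) and (3) give $a\ge cP+k(cP+sF)/r+km(P-F)$. Hence

$$
P(1+\epsilon)<1,\qquad P\Lambda\le a,\qquad \Lambda\equiv c+kc/r+k\min(\sigma,m). \tag{A1}
$$

*Monotonicity in the reference model.* Let $e_n$ and $f_n$ be the reference probabilities of $n$ bridging molecules with $n_c=0$ and $n_c=1$. We claim that, for $1\le n\le m$,

$$
x_n\equiv ae_{n-1}-kne_n\ge0,\qquad y_n\equiv af_{n-1}-knf_n\ge0. \tag{A2}
$$

At $c=0$ the model obeys detailed balance, with $\Pi_{\rm eq}\propto(a/k)^n\kappa^{n_c}/n!$ and $\kappa=ar/(ks)$. Let $L_{\rm eq}$ be its backward generator. For $c>0$, the ratio $\varrho$ of the time-dependent distribution to $\Pi_{\rm eq}$ obeys $\dot\varrho=(L_{\rm eq}+T)\varrho$, where

$$
T\varrho(n,0)=c\kappa\varrho(n,1),\qquad T\varrho(n,1)=-c\varrho(n,1).
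$$

Consider the nonnegative functions that are nonincreasing in both $n$ and $n_c$. The evolution under $T$ preserves this class. It multiplies $\varrho(\cdot,1)$ by $e^{-ct}$ and adds $\kappa(1-e^{-ct})\varrho(\cdot,1)$ to $\varrho(\cdot,0)$.

The evolution under $L_{\rm eq}$ also preserves it. Each hopping rate is nondecreasing in the occupation of the origin and nonincreasing in that of the destination. Two ordered copies that jump together whenever possible therefore stay ordered [11].

By the Lie product formula, the full evolution preserves the class. Starting from $\varrho=1$ and letting $t\to\infty$ shows that the stationary $\varrho$ is nonincreasing in $n$. This is Eq. (A2).

*Lower bound on $J_0$.* Flux balance between $n-1$ and $n$ gives $rne_n-sf_{n-1}=x_n+y_n\ge0$. Hence $ane_n\ge\sigma af_{n-1}\ge\sigma knf_n$.

Let $X=\sum x_n$, $Y=\sum y_n$, $u=\sum ne_n$ and $\omega=J_0/c$. Equations (2) and (3) become $u=c\omega/r+\sigma(\omega-f_m)$ and $X+Y=c\omega$. It follows that

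$$
ame_m=au-a\sum_{n<m}ne_n\le au-\sigma k\sum_{n<m}nf_n=\frac{ac\omega}{r}+\sigma(Y+kmf_m).
$$

Insert this into the identity $a(1-\omega)=X+ku+ae_m$. The terms in $f_m$ cancel. With $\chi=\max(1,\sigma/m)$, we obtain

$$
a(1-\omega)\le X+\frac\sigma mY+\omega\Big(\frac{kc}r+k\sigma+a\epsilon\Big)\le\omega(\chi\Lambda+a\epsilon).
$$

Thus $1/\omega\le1+\epsilon+\chi\Lambda/a$. Multiplying by $P$ and using Eq. (A1) proves Eq. (14).

## Appendix B: The bounds for spatial networks

Let $L$ and $L_0$ be the backward generators with and without the auxiliary system. We use $\langle LU\rangle=0$ for functions $U$ that have bounded increments and are unchanged by auxiliary transitions.

This is legitimate because the mean molecule number is finite. To see this, assign to each free or stored molecule the mean exit time from its cell with binding switched off. The sum of these times has drift at most $\text{const}-\sum_in_i$, which is Foster's criterion for a finite stationary mean.

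*Upper bound.* Let $\theta_*$ be the reaction probability of a lone molecule that starts in the catalytic site. Every reacting molecule passes through that site, so $\theta_i\le\theta_*$. These probabilities satisfy

$$
\sum_ld_{il}(\theta_l-\theta_i)-k_i\theta_i+r_i(\theta_*-\theta_i)=0,\qquad \sum_is_i(\theta_i-\theta_*)+c(1-\theta_*)=0. \tag{B1}
$$

Let $U$ be the sum of $\theta$ over all molecules, counting a stored molecule as being in its cell. Equation (B1) gives

$$
LU=c\lambda-cn_c-n_c\sum_ir_in_i(\theta_*-\theta_i).
$$

Averaging yields $J\le c\lambda$.

*The value of a molecule.* Put $\Omega=\omega/(1-\omega)$. For a reference configuration $Z$, define

$$
V(Z)=(1+\Omega)\int_0^\infty\big[\mathbb E_Z\,n_c(t)-\omega\big]\,dt .
$$

Add one molecule to $Z$ and give it the lowest priority. This means that if it is bound when another molecule attempts to bind, the two exchange places. The exchange does not alter any occupation number, and the other molecules move as if the added one were absent.

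The resulting increase in $V$ is $1+\Omega$ times the mean time that the added molecule spends bound. Equivalently,

$$
\Delta V=\frac{1+\Omega}{c}\,\Pr(\text{the added molecule reacts})\ge0. \tag{B2}
$$

Comparing $Z$ with a stationary initial state, one molecule at a time, also shows that the integral converges. From its definition,

$$
L_0V=\Omega(1-n_c)-n_c. \tag{B3}
$$

*Lower bound.* Set $\nu_i=\nu_i^{\rm eq}(1-\theta_i)$, $\lambda'=\lambda^{\rm eq}(1-\theta_*)$ and $I_i=r_i\nu_i-s_i\lambda'$. Equations (15) and (B1) give

$$
I_i=r_i\nu_i^{\rm eq}(\theta_*-\theta_i)\ge0,\qquad \sum_iI_i=c\lambda',
$$

$$
a_i-k_i\nu_i+\sum_l(\nu_ld_{li}-\nu_id_{il})=I_i .
$$

Summing the last relation gives $\sum_iI_i=\sum_ia_i\theta_i$, so $\lambda'=\lambda$.

Let $\langle\cdot\rangle_*$ denote the average over independent Poisson variables $n_i$ with means $\nu_i$. It satisfies $\langle n_if(\mathbf n)\rangle_*=\nu_i\langle f(\mathbf n+\delta_i)\rangle_*$, where $\delta_i$ adds a molecule to cell $i$. Define

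$$
\Delta_i^{n_c}=\langle V(\mathbf n+\delta_i,n_c)-V(\mathbf n,n_c)\rangle_*,\qquad \Delta_c=\langle V(\mathbf n,1)-V(\mathbf n,0)\rangle_* .
$$

By Eq. (B3), $\langle L_0V(\mathbf n,0)+\lambda L_0V(\mathbf n,1)\rangle_*=\Omega-\lambda$. The contributions to the left side are:

- entry, exit and hopping: $\sum_iI_i(\Delta_i^0+\lambda\Delta_i^1)$;
- binding and unbinding: $\sum_iI_i(\Delta_c-\Delta_i^0)$;
- reaction: $-c\lambda\Delta_c$.

Their sum gives

$$
\eta\equiv\frac\Omega\lambda-1=\sum_iI_i\Delta_i^1\ge0. \tag{B4}
$$

Thus $\Omega\ge\lambda$, which is the second inequality in Eq. (16).

## Appendix C: The sharp bound without blocking

Take one cell with $m=\infty$, and $N\ge1$. Appendix B gives $J/J_0\le1+\Omega$, which proves Eq. (18) when $\Omega\le N/(N+2)$. For larger $\Omega$ we construct a test function by shifting $V$ by $N$ molecules.

### 1. Test functions

Let $q=n+j$, so that $q-N\le n\le q$. A function $U(q,n_c)$ is unchanged by auxiliary transitions. Up to a constant, it is specified by the freely chosen sequences

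$$
D_q=a[U(q,0)-U(q-1,0)],\qquad g_q=r[U(q-1,1)-U(q,0)]-kD_q/a,
$$

for $q\ge1$. The increments $\Phi_q=a[U(q,1)-U(q-1,1)]$ are then

$$
\Phi_q=D_{q+1}+\frac kr(D_{q+1}-D_q)+\frac ar(g_{q+1}-g_q). \tag{C1}
$$

The generator acts as

$$
LU=\begin{cases}D_{q+1}+ng_q,& n_c=0,\\[2pt] \Phi_{q+1}-D_{q+1}/\lambda-\tau g_{q+1}-(k/a)\,n\Phi_q,& n_c=1.\end{cases} \tag{C2}
$$

Terms proportional to $n$ are absent at $q=0$.

### 2. Properties of the reference model

Bars denote the sequences belonging to $V$. Equation (B2) gives $\bar D_q,\bar\Phi_q\ge0$. Equations (B3) and (C2) give

$$
\bar D_1=\Omega,\qquad \bar g_q=\frac{\Omega-\bar D_{q+1}}{q}\le\frac\Omega q,\qquad \bar\Phi_1=\eta+\tau\bar g_1. \tag{C3}
$$

Put $\gamma=\bar g_1/\Omega=1-\bar D_2/\bar D_1$. We claim that

$$
0\le\gamma\le p. \tag{C4}
$$

Both $\bar D_1$ and $\bar D_2$ measure the reaction probability of a lowest-priority molecule that starts in the bridging region. For $\bar D_2$, one competitor starts there too. Give the competitor the second lowest priority, so that all later arrivals are unaffected by it.

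Use the same random clocks in both cases, and order the states of the lowest-priority molecule as exited, free, bound, reacted. Its moves connect neighboring states. The competitor can only prevent its binding or displace it, so its state is never higher with the competitor than without. Hence $\bar D_2\le\bar D_1$.

With probability $1-p$, independently of the other molecules, the competitor exits before its first binding attempt and has no effect. Hence $\bar D_2\ge(1-p)\bar D_1$. This proves Eq. (C4).

### 3. The shifted function

For $q\ge N+1$ choose $D_q=\bar D_{q-N}$ and $g_q=\bar g_{q-N}$. Suppose that the remaining values are chosen so that

$$
0\le\Phi_q\le D_q/\lambda+\tau g_q-1,\qquad 1\le q\le N. \tag{C5}
$$

Then $LU\le-1$ whenever $n_c=1$. For $q<N$ this follows from Eqs. (C2) and (C5). For $q\ge N$, Eq. (B3) gives $LU=-1-(k/a)(n-q+N)\Phi_q\le-1$.

Averaging $LU$, we obtain

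$$
\langle n_c\rangle\le\Omega\,\langle(1-n_c)W\rangle,\qquad W=(D_{q+1}+ng_q)/\Omega. \tag{C6}
$$

For $q>N$ we have $W=1+(n-q+N)\bar g_{q-N}/\Omega$. By Eq. (C3),

$$
W=1+(n-1)\gamma\quad(q=N+1),\qquad W\le1+N/2\quad(q\ge N+2). \tag{C7}
$$

Our first choice for $q=N,\dots,1$ is the downward recursion

$$
g_q=zg_{q+1},\qquad z=\frac a{a+s+c},\qquad \frac{D_q}\lambda+\frac kr(D_q-D_{q+1})=1+D_{q+1}.
$$

Here $D_q$ is a weighted mean of $D_{q+1}$ and $\lambda(1+D_{q+1})$. Since $D_{N+1}=\Omega\ge\lambda$, induction gives $\lambda\le D_q\le\Omega S_{N+1-q}(\Omega)$. Equation (C1) gives $\Phi_q=D_q/\lambda+\tau g_q-1\ge0$, so Eq. (C5) holds. Moreover,

$$
W\le S_i(\Omega)+(N-i)\gamma z^{i+1}\qquad(q=N-i,\ 0\le i\le N). \tag{C8}
$$

If $\Omega\ge1$, Eqs. (C7) and (C8) give $W\le S_N(\Omega)$ in every state. Then $J/J_0\le(1+\Omega)S_N(\Omega)/[1+\Omega S_N(\Omega)]$, and Eq. (4) proves Eq. (18).

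### 4. The intermediate range

It remains to treat $N/(N+2)<\Omega<1$. Define

$$
x=1-\Omega<\frac2{N+2},\qquad \psi_i=\frac{2(i+1)}{2+ix}.
$$

Since $(1+\Omega)\psi_N/(1+\Omega\psi_N)=\Gamma_N$, it suffices to show that the mean of $W$, conditioned on $n_c=0$, is at most $\psi_N$.

Equation (4) with $N$ replaced by $i$ is equivalent to $S_i(\Omega)\le\psi_i$. Also $2(2-x)\ge2+Nx$, so

$$
\psi_N-\psi_i=\frac{2(N-i)(2-x)}{(2+Nx)(2+ix)}\ge\frac{N-i}{i+2}. \tag{C9}
$$

In particular $\psi_N\ge1+N/2$. Finally, $\lambda\le\Omega<1$ implies

$$
a<c+k\tau\le(k+r)\tau. \tag{C10}
$$

**The case $\gamma\le1/2$.** Equation (C10) gives $z\le1/(1+p)$. With Eq. (C4),

$$
\gamma z^{i+1}\le\frac{p}{1+(i+1)p}\le\frac1{i+2}.
$$

Equations (C7)–(C9) now give $W\le\psi_N$ in every state, as required.

**The case $\gamma>1/2$.** Now $\bar g_2\le\Omega/2<\bar g_1$. Equations (C1) and (C3) give $\tau\gamma\Omega\le\bar\Phi_1\le\Omega(1-\gamma-\gamma k/r)$. Thus

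$$
\gamma(1+\tau+k/r)\le1, \tag{C11}
$$

and in particular $\tau<1$ and $k<r$.

For one cell, Eq. (B4) has $I=c\lambda$ and $\nu=\lambda\tau<1$. Keep only the term $n=0$ of the Poisson average. Using $e^{-1}>4/11$ and Eq. (C3), we find

$$
\eta\ge\frac{c\,e^{-\lambda\tau}}{c+k\tau}\,\bar\Phi_1\ge\frac{4c}{11(c+k)}\Big(\eta+\frac{c\gamma\Omega}{r}\Big).
$$

Since $8c^2\ge(c-k)(7c+11k)$, this implies

$$
\eta\ge\frac{4c^2\gamma\Omega}{r(7c+11k)}\ge\frac{(c-k)\gamma\Omega}{2r}.
$$

Write $a=\lambda[(c-k)+k(1+\tau)]$ and use Eq. (C11). Then

$$
\frac ar\gamma\Omega\le2\lambda\eta+\frac kr\lambda\Omega\le(1+\Omega)\eta+\frac kr\Omega^2. \tag{C12}
$$

This allows a second choice of the lower values,

$$
g_q=0,\qquad D_q=\Omega S_{N+1-q}(\Omega),\qquad 1\le q\le N .
$$

For this choice $D_q/\lambda=(1+\eta)(1+D_{q+1})$, and

$$
\Phi_q=D_{q+1}-\frac kr\Omega^{N+2-q}+\delta_{qN}\,\frac ar\gamma\Omega .
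$$

We have $\Phi_q\ge0$, because $D_{q+1}\ge\Omega$, $\Omega<1$ and $k<r$. The upper bound in Eq. (C5) is immediate for $q<N$, and is Eq. (C12) for $q=N$.

Equations (C6) and (C7) therefore still hold, now with $W=S_{N-q}(\Omega)\le\psi_N$ for $q\le N$. Only the level $q=N+1$ can exceed $\psi_N$. We pair it with the level $q=N$, where $W=1$.

In the model with auxiliary sites, let $e_q$ and $f_q$ be the probabilities of $(q,n_c=0)$ and $(q,n_c=1)$. Let $u_q$ and $v_q$ be the contributions of these events to $\langle n\rangle$. Flux balance in $q$ and in $q+n_c$ gives

$$
ae_{q-1}+(a+s)f_{q-1}=(k+r)u_q+kv_q, \tag{C13}
$$

$$
a(e_N+f_{N-1})=ku_{N+1}+kv_N+cf_N. \tag{C14}
$$

Equation (C13), taken at $q=N$ and $q=N+1$, implies

$$
(a+s)f_{N-1}\le(k+r)u_N+kv_N,\qquad (a+s)f_N\ge(k+r)u_{N+1}-ae_N .
$$

Multiply Eq. (C14) by $a+s$, insert these bounds, and drop the nonnegative term $skv_N$. Since $k(s+c)+cr=ar/\lambda$, the result is

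$$
(k+r/\lambda)\,u_{N+1}\le(k+r)u_N+(a+s+c)e_N .
$$

Using $\lambda<1$, $u_N\le Ne_N$ and Eq. (C10), we obtain

$$
u_{N+1}\le(N+2\tau)e_N\le(N+1)(1+\tau)e_N .
$$

By Eq. (C11), $\gamma u_{N+1}/(N+1)\le e_N$. The same quantity is at most $e_{N+1}$, because $u_{N+1}\le(N+1)e_{N+1}$. Hence

$$
\gamma(u_{N+1}-e_{N+1})\le\frac{N\gamma\,u_{N+1}}{N+1}\le\frac N2(e_N+e_{N+1}).
$$

The mean of $W$ over the two levels is thus at most $1+N/2\le\psi_N$. This completes the proof of Eq. (18).
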